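\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{Definition}{Definition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}_{r+}^q}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\F}{{\rm F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\allowdisplaybreaks

\begin{document}
\title{When Is Matrix Factorization Geodesically Convex?\\ Exact Thresholds for the Global Landscape\\ of Fixed-rank Matrix Optimization}
\author{Claude}
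\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the exact worst-case range of conditioning and noise in which the Burer--Monteiro objective $f(YY^\top)$ has a benign landscape under the Riemannian quotient geometry. Benign means that the search space consists of a region of geodesic strong convexity, a region of negative curvature and a region of large gradient. Let $\delta$ be the restricted strong convexity and smoothness parameter of $f$, and let $X^*$ be the rank $r$ target. Luo and Garc\'ia Trillos proved benignity when $\delta$ and the noise $\nabla f(X^*)$ are small in terms of the condition number of $X^*$. We prove it for every $\delta<1/2$, provided that the rank-$2r$ Frobenius norm of the noise is less than $\nu(\delta)\lambda_r(X^*)$, where
\[
\nu(\delta)=\min_{s\ge0}\Big\{\sqrt{s^2+(1-(1+\delta)s)^2}-\delta\sqrt{1+s^2}\Big\}.
\]
This threshold is exact for every $\delta$ and every singular $X^*$. The bounds on strong convexity, negative curvature and gradient are explicit and do not depend on the dimension, the rank or the condition number. For noise in the spectral norm we find the threshold up to absolute constants. We also compute exactly the convexity radius of the quotient manifold, including the Bures--Wasserstein case, and the radius on which the least squares objective is geodesically convex.
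\end{abstract}

{\bf Keywords:} Matrix factorization, strict saddle property, noise threshold, quotient geometry, convexity radius

\section{Introduction}
Let $f:\R^{p\times p}\to\R$ be twice continuously differentiable, with $f(X)=f(X^\top)$. We wish to minimize $f$ over positive semidefinite (PSD) matrices of rank $r$ in order to estimate one such matrix $X^*=Y^*Y^{*\top}$. The Burer--Monteiro approach writes $X=YY^\top$, with $Y$ in the set $\R_*^{p\times r}$ of matrices of full column rank. Identifying $Y$ with $YO$ for all $O$ in the orthogonal group $\mathbb O_r$ leads to
\begin{equation}\label{eq:h}
\min_{[Y]\in\cM}h([Y]):=f(YY^\top),\qquad \cM:=\R_*^{p\times r}/\mathbb O_r .
\end{equation}

Write $\lambda=\lambda_r(X^*)$ and $\kappa=\sigma_1(Y^*)/\sigma_r(Y^*)$, and let $\delta$ be the restricted strong convexity and smoothness parameter of $f$ (Definition \ref{def:rsc}). Luo and Garc\'ia Trillos \cite[Corollary 1]{LGT} showed that $h$ is geodesically strongly convex on a ball around $[Y^*]$, and that at every other point it has negative curvature or a large gradient. Their hypotheses require
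\[
\delta\lesssim\frac{\lambda}{\kappa^2\|X^*\|_\F}\le\frac1{\kappa^2\sqrt r},\qquad
\|(\nabla f(X^*))_{\max(r)}\|_\F\lesssim\frac{\lambda}{\kappa^2},
\]
and their gradient bound is of order $\lambda^{3/2}/\kappa$. They asked whether the dependence on $\delta$ can be sharpened.

Without noise, $\delta<1/2$ is known to be the sharp condition for the absence of spurious second-order points \cite{ZJSL,Zha22}, and it implies a Euclidean strict saddle property \cite{BZL}. With noise, the strongest results in this range \cite{Zha21,MZ} bound the distance from second-order points to $X^*$. They do not decide whether these points are globally optimal, as \cite{MZ} points out. This leaves the following question.

\medskip\noindent\fbox{\parbox{0.97\textwidth}{\it For exactly which values of $\delta$ and of the noise level is the landscape of \eqref{eq:h} guaranteed to be benign, and must the guarantee deteriorate with the rank or the condition number?}}\medskip

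The analysis in \cite{LGT} rests on two geometric estimates. Balls of radius $\sigma_r(Y)/3$ around $[Y]$ are geodesically convex, and the least squares objective
\begin{equation}\label{eq:H}
H([Y]):=\tfrac12\|YY^\top-X^*\|_\F^2
\end{equation}
is geodesically convex within a distance of order $\sigma_r(Y^*)/\kappa$ from $[Y^*]$.

\medskip\noindent\fbox{\parbox{0.97\textwidth}{\it What are the true values of these two radii?}}\medskip

We answer both questions. The precise statements are Theorems \ref{th:radius}--\ref{th:H}.

\begin{Theorem}[Informal Results]\leavevmode
\begin{itemize}
\item[(a)] If $\delta<1/2$ and $\|(\nabla f(X^*))_{\max(2r)}\|_\F<\nu(\delta)\lambda$, then the landscape of \eqref{eq:h} is benign. The strong convexity, curvature and gradient bounds are free of $p$, $r$ and $\kappa$. For every $X^*$ with $r<p$, the conclusion can fail at noise level $\nu(\delta)\lambda$.
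\item[(b)] For $r<p$, the corresponding threshold for the spectral norm $\|\nabla f(X^*)\|$ is of order $\lambda\min\{1-2\delta,\ \sqrt{1-2\delta}/(\delta\sqrt r)\}$.
\item[(c)] The convexity radius of $\cM$ at $[Y]$ equals $\sigma_r(Y)/\sqrt2$ if $r<p$. If $r=p\ge2$, it equals $\big((2\sqrt3-3)(\sigma_{p-1}^2(Y)+\sigma_p^2(Y))\big)^{1/2}$.
\item[(d)] The largest ball around $[Y^*]$ on which $H$ is geodesically convex has radius $(1-1/\sqrt3)\sigma_r(Y^*)$.
\end{itemize}
\end{Theorem}

The proof of (a) does not treat $h$ as a perturbation of $H$. A trace inequality reduces the conditions satisfied by an approximate second-order point to a problem of matching eigenvalues, and $\nu(\delta)$ is the least amount of noise that can pay for one wrong match. To remove $\kappa$, we take as the convex region a Frobenius ball in the variable $X$, which is geodesically convex by (c) and (d).

\subsection{Additional Related Literature}
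For quadratic $f$, Zhang \cite{Zha21} proves that second-order points have error at most $\sqrt{2r}\|\nabla f(X^*)\|/(1/2-\delta)$. He also treats overparameterization and approximate second-order points. His tolerances are sharp in a local norm that depends on $Y$, and converting them to the Frobenius norm introduces factors of $\|Y^*\|_\F$. McRae and Zhang \cite{MZ} extend the error bound to general losses and to nuclear norm regularization. Earlier noisy results appear in \cite{MBLS,MS}. An error bound of this type can be combined with a local argument to exclude spurious points when $\sqrt r\|\nabla f(X^*)\|$ is a small multiple of $(1-2\delta)\lambda$. That route gives neither the exact threshold in (a) nor the order in (b).

Ha, Liu and Barber \cite{HLB} obtain global optimality with noise for $\delta<1/3$, by comparing the gradient at a minimizer with its $r$-th singular value. The certificate in Section \ref{sec:finish} follows their idea, and rank-one escape directions like ours are used in \cite{HLB,Zha21}. McRae \cite{McR} proves global optimality of second-order points for the matrix LASSO under restricted isometry. Our reduction to eigenvalues is close in spirit to the Eckart--Young type argument in \cite{Zha22}. Our counterexamples are noisy variants of those in \cite{ZJSL,Zha21,MZ}.

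\subsection{Organization of the Paper}
Sections \ref{sec:balls}, \ref{sec:landscape} and \ref{sec:H} state the results on $\cM$, $h$ and $H$, respectively. Section \ref{sec:proofmain} proves the results on $h$, and Section \ref{sec:proofgeo} proves the two geometric theorems. Section \ref{sec:conclusion} lists what remains open.

\subsection{Notation and Preliminaries}
We write $\|\cdot\|$ and $\|\cdot\|_\F$ for the spectral and Frobenius norms, and $|\cdot|$ for the length of a vector. Eigenvalues $\lambda_i$ and singular values $\sigma_i$ are in decreasing order. The matrix $N_{\max(k)}$ is a best approximation of $N$ of rank at most $k$, so that $|\ip NT|\le\|N_{\max(k)}\|_\F\|T\|_\F$ whenever $\rank T\le k$. For symmetric matrices we use von Neumann's trace inequality $\ip GK\le\sum_i\lambda_i(G)\lambda_i(K)$.

The manifold $\cM$ carries the metric induced by the Frobenius inner product. We need the following known facts; see \cite{MA} and \cite[Lemmas 1--3]{LGT}.
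\begin{itemize}
\item Tangent vectors at $[Y]$ are identified with \emph{horizontal} matrices, that is, those $\theta\in\R^{p\times r}$ for which $Y^\top\theta$ is symmetric. Geodesics have the form $t\mapsto[Y+t\theta]$ with $\theta$ horizontal.
\item The distance is $d([Y_1],[Y_2])=\min_{O\in\mathbb O_r}\|Y_2O-Y_1\|_\F$, and $O$ is optimal if and only if $Y_1^\top Y_2O$ is PSD. If $Y_1^\top Y_2$ is nonsingular, then $O$ is unique and $[Y_1+t(Y_2O-Y_1)]$, $0\le t\le 1$, is the unique minimizing geodesic.
\item With $X=YY^\top$, the Riemannian gradient and Hessian are
\begin{equation}\label{eq:gradhess}
\begin{split}
\grad h([Y])&=2\nabla f(X)Y,\\
\Hess h([Y])[\theta,\theta]&=\nabla^2f(X)[Y\theta^\top+\theta Y^\top,Y\theta^\top+\theta Y^\top]+2\ip{\nabla f(X)}{\theta\theta^\top}.
\end{split}
\end{equation}
\end{itemize}
The right-hand sides of \eqref{eq:gradhess} are also the Euclidean derivatives of $Y\mapsto f(YY^\top)$. We use them as definitions when $Y$ is rank deficient. For horizontal $\theta$, expanding the square gives
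\begin{equation}\label{eq:hor}
2\sigma_r^2(Y)\|\theta\|_\F^2\le\|Y\theta^\top+\theta Y^\top\|_\F^2=2\|Y\theta^\top\|_\F^2+2\|Y^\top\theta\|_\F^2\le4\sigma_1^2(Y)\|\theta\|_\F^2 .
\end{equation}

\section{Geodesic Convexity of Balls in $\cM$}\label{sec:balls}
We call a set \emph{geodesically convex} if any two of its points are joined by a unique minimizing geodesic of $\cM$ and this geodesic lies in the set. This is the property that \cite[Theorem 2]{LGT} establishes up to radius $\sigma_r(Y)/3$. Let $B_\rho([Y])$ be the open metric ball. The \emph{convexity radius} at $[Y]$ is the supremum of those $\rho_0$ for which every $B_\rho([Y])$ with $\rho\le\rho_0$ is geodesically convex.

\begin{Theorem}[Exact Convexity Radius]\label{th:radius}
Let $p\ge2$ and $Y\in\R_*^{p\times r}$. The convexity radius at $[Y]$ is
\[
\rho_Y=\begin{cases}\sigma_r(Y)/\sqrt2,&r<p,\\[3pt]
\sqrt{(2\sqrt3-3)\big(\sigma_{p-1}^2(Y)+\sigma_p^2(Y)\big)},&r=p.\end{cases}
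\]
\end{Theorem}
For $p=1$ the manifold is a half-line and every ball is convex. The case $r=p$ is the Bures--Wasserstein manifold of positive definite matrices. That manifold is incomplete, and $\rho_Y$ can exceed the distance $\sigma_p(Y)$ to its boundary.

\section{Global Landscape Analysis of \eqref{eq:h} Under Restricted Strong Convexity and Smoothness}\label{sec:landscape}

\begin{Definition}\label{def:rsc}
The function $f$ has the $(2r,k)$-restricted strong convexity and smoothness (RSC/RSM) property with parameter $\delta$ if
\[
(1-\delta)\|G\|_\F^2\le\nabla^2f(X)[G,G]\le(1+\delta)\|G\|_\F^2
\]
for every PSD $X$ of rank at most $2r$ and every symmetric $G$ of rank at most $k$.
\end{Definition}
The assumption in \cite{LGT} implies this with $k=4r$. We measure the noise $N=\nabla f(X^*)$ by
\[
\eps=\|N_{\max(2r)}\|_\F/\lambda,\qquad \eta=\|N\|/\lambda .
\]
For $0\le\delta\le1/2$, put $L=1+\delta$ and
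\begin{equation}\label{eq:nu}
A(s)=\sqrt{s^2+(1-Ls)^2},\qquad B(s)=\sqrt{1+s^2},\qquad \nu(\delta)=\min_{s\ge0}\{A(s)-\delta B(s)\}.
\end{equation}
We have $\nu(0)=1/\sqrt2$, and Lemma \ref{lm:nu} shows that $(1-2\delta)/2\le\nu(\delta)\le(1-2\delta)/\sqrt2$.

\begin{Theorem}[Benign Landscape of \eqref{eq:h}]\label{th:main}
Let $0\le\delta<1/2$, and assume one of the following.
\begin{itemize}
\item[\rm(H1)] $f$ is $(2r,2r+1)$-RSC/RSM with parameter $\delta$, and $\eps<\nu(\delta)$. In this case set $\gamma=\nu(\delta)-\eps$ and $\omega=1-\sqrt2\eps$.
\item[\rm(H2)] $f$ is $(2r,2r)$-RSC/RSM with parameter $\delta$, and $\max\{\eta,\delta^2\eps^2\}\le(1-2\delta)/200$. In this case set $\gamma=(1-2\delta)/200$ and $\omega=1$.
\end{itemize}
Then $f$ has a unique minimizer $\widehat X$ among PSD matrices of rank at most $r$. It has rank $r$, and $\|\widehat X-X^*\|_\F\le4\eps\lambda$. Define
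\begin{align*}
\cR_1&=\big\{[Y]:\|YY^\top-\widehat X\|_\F\le\omega\lambda/80\big\},\\
\cR_3&=\big\{[Y]:\|\grad h([Y])\|_\F>\min\{\gamma/16,\ \omega^2/2560\}\,\lambda^{3/2}\big\},\\
\cR_2&=\cM\setminus(\cR_1\cup\cR_3).
\end{align*}
\begin{itemize}
\item[(i)] The set $\cR_1$ is geodesically convex, and on it $\frac{\omega\lambda}{16}\,{\rm Id}\preceq\Hess h\preceq15\|X^*\|\,{\rm Id}$.
\item[(ii)] At every $[Y]\in\cR_2$, some horizontal $\theta$ of rank one has $\Hess h([Y])[\theta,\theta]<-\frac{\gamma\lambda}4\|\theta\|_\F^2$.
\end{itemize}
In particular, the global minimizer is the only second-order stationary point of $h$.
\end{Theorem}

For the converse, call $f$ a \emph{$\delta$-quadratic} if it is a quadratic polynomial, $f(X)=f(X^\top)$, and all eigenvalues of its Hessian lie in $[1-\delta,1+\delta]$. Up to a constant, this is a matrix trace regression loss whose restricted isometry constants of all orders are at most $\delta$. Call $[Y]$ \emph{degenerate} if $\grad h([Y])=0$ and $\lambda_{\min}(\Hess h([Y]))=0$. A degenerate point belongs to none of the three kinds of region, however their constants are chosen.

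\begin{Theorem}[Sharpness]\label{th:sharp}
Let $r<p$, let $X^*$ be any PSD matrix of rank $r$, and let $0\le\delta\le1/2$.
\begin{itemize}
\item[(a)] Some $\delta$-quadratic with $\eps=\nu(\delta)$ has a degenerate point.
\item[(b)] If $r\ge2$ and $\delta>0$, some $\delta$-quadratic with $\delta^2\eps^2\le\frac34(1-2\delta)$ and $\eta=\eps/\sqrt{r-1}$ has a degenerate point.
\item[(c)] If $\delta>0$, then in (a) and (b) an arbitrarily small linear perturbation of $f$ turns the degenerate point into a strict local minimizer of $h$ that is not global.
\item[(d)] For $0<\gamma\le\nu(\delta)$, some $\delta$-quadratic with $\eps=\nu(\delta)-\gamma$ has a point at which $\|\grad h\|_\F\le2\gamma\lambda^{3/2}$ and $|\lambda_{\min}(\Hess h)|\le2\gamma\lambda$.
\end{itemize}
\end{Theorem}

\begin{Remark}[Rates]
Under (H1) we always have $\omega\ge\sqrt2\gamma$. If $\eps\le1/2$, then $\omega\ge1/4$, so the gradient and negative curvature bounds in Theorem \ref{th:main} are both linear in $\gamma$. By (d), they cannot both be improved in order as $\gamma\to0$. Without noise they are of order $(1-2\delta)\sigma_r^3(Y^*)$ and $(1-2\delta)\sigma_r^2(Y^*)$, and by (H2) RSC/RSM of order $(2r,2r)$ suffices.
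\end{Remark}

\begin{Remark}[Spectral Norm]
Let $\eta_0=\min\{1-2\delta,\sqrt{1-2\delta}/(\delta\sqrt r)\}$. Since $\eps\le\sqrt{2r}\,\eta$, the noise condition in (H2) holds when $\eta\le\eta_0/200$. Parts (a) and (b) give a degenerate point with $\eta\le2\eta_0$. So $\eta_0$ is the threshold for $\eta$ up to absolute constants.
\end{Remark}

\begin{Remark}[Overparameterization]
If $\rank X^*<r<p$ and $\delta>0$, no positive noise level excludes spurious local minimizers. Indeed, apply (a) and (c) to $X^*+\zeta\Pi$, where $\Pi$ projects onto a subspace of $\ker X^*$ of dimension $r-\rank X^*$. The resulting losses have $\|\nabla f(X^*)\|_\F=O(\zeta)$ as $\zeta\downarrow0$.
\end{Remark}

\section{Local Landscape Analysis of $H([Y])$ in \eqref{eq:H}}\label{sec:H}

\begin{Theorem}[Exact Radius of Geodesic Convexity of \eqref{eq:H}]\label{th:H}
If $d([Y],[Y^*])\le(1-1/\sqrt3)\sigma_r(Y^*)$, then $\Hess H([Y])\succeq0$. For every $Y^*$ this fails with any larger radius. Moreover, $\{[Y]:\|YY^\top-X^*\|_\F\le\rho\}$ is geodesically convex for every $\rho\le\lambda_r(X^*)/3$.
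\end{Theorem}

\begin{Remark}[Shape of $\cR_1$]
For $\delta>0$, a geodesic ball of radius independent of $\kappa$ cannot serve as $\cR_1$. Let $2\le r<p$ and $X^*=\diag(\kappa^2,1,\dots,1,0,\dots,0)$, and take
\[
f(X)=\tfrac12\|X-X^*\|_\F^2-\delta(X_{11}-\kappa^2)X_{r+1,r+1}.
\]
Let $YY^\top=X^*+(2/\delta)e_1e_1^\top$, so that $d([Y],[Y^*])\le1/(\delta\kappa)$. If $Yq=e_r$ and $\theta=e_{r+1}q^\top$, then $\Hess h([Y])[\theta,\theta]=2-4<0$.
\end{Remark}

\section{Proofs of Theorems \ref{th:main} and \ref{th:sharp}}\label{sec:proofmain}
Replacing $f(X)$ by $f(\lambda X)/\lambda^2$ and $X^*$ by $X^*/\lambda$, we assume throughout this section that $\lambda=1$. We write $\nu=\nu(\delta)$.

\subsection{Auxiliary Lemmas}

\begin{Lemma}\label{lm:rip}
Let $f$ be $(2r,k)$-RSC/RSM with $k\ge2r$. Let $X,X'$ be PSD of rank at most $r$, and put $E=X-X'$ and $R=\nabla f(X)-\nabla f(X')-E$.
\begin{itemize}
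\item[(i)] $\|\Pi R\Pi\|_\F\le\delta\|E\|_\F$ for every orthogonal projector $\Pi$ with $\rank\Pi\le k$ and $\ran E\subseteq\ran\Pi$.
\item[(ii)] $\|R\|\le\sqrt2\delta\|E\|_\F$.
\end{itemize}
\end{Lemma}
\begin{proof}
Consider the symmetric bilinear form $b(G,T)=\int_0^1\nabla^2f(X'+tE)[G,T]\,dt-\ip GT$. It satisfies $b(E,T)=\ip RT$. The symmetric matrices with range in a fixed subspace of dimension at most $k$ form a linear space, on which $b$ has norm at most $\delta$. This gives (i). The positive and negative parts $E_\pm$ of $E$ have rank at most $r$, and $r+1\le k$. Hence for a unit vector $v$,
\[
|b(E,vv^\top)|\le\delta(\|E_+\|_\F+\|E_-\|_\F)\le\sqrt2\delta\|E\|_\F .\qedhere
\]
\end{proof}

\begin{Lemma}\label{lm:nu}
For $0\le\delta\le1/2$ we have $(1-2\delta)/2\le\nu\le(1-2\delta)/\sqrt2$ and
\begin{equation}\label{eq:AB}
A(s)^2-\delta^2B(s)^2=L\big(2(s-\tfrac12)^2+\tfrac12-\delta\big).
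\end{equation}
The minimum in \eqref{eq:nu} is attained at some $s_0\in(0,1]$. Put $A_0=A(s_0)$, $B_0=B(s_0)$ and $\alpha_0=\delta A_0/B_0$. Then $A_0\ge1/2$, $0\le\alpha_0<1$, and
\begin{equation}\label{eq:dual}
A(s)^2-\alpha_0B(s)^2\ge A_0\nu\qquad\text{for all }s.
\end{equation}
\end{Lemma}
\begin{proof}
Identity \eqref{eq:AB} follows by expanding. The quadratic $4A^2-B^2=(3+4L^2)s^2-8Ls+3$ has discriminant $4(4L^2-9)\le0$, so $A\ge B/2$. Thus the minimum is attained, $A_0\ge1/2$, and $\nu\ge1/2-\delta$. Taking $s=1/2$ gives
\[
\nu\le\tfrac12\sqrt{1+(1-\delta)^2}-\tfrac{\sqrt5}2\delta .
\]
The right side is convex in $\delta$, and equals $1/\sqrt2$ at $\delta=0$ and $0$ at $\delta=1/2$. This proves the upper bound on $\nu$.

Consequently $A_0/B_0\le\delta+\nu\le1/\sqrt2$, so $\alpha_0<1$. Since $A(0)=B(0)$ and $A(s)\ge s$, it also follows that $0<s_0\le1$. Finally, $A^2-\alpha_0B^2$ is a convex quadratic. At $s_0$ its derivative is $2A_0(A'(s_0)-\delta B'(s_0))=0$, and its value is $A_0\nu$.
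\end{proof}

\begin{Lemma}\label{lm:pair}
Suppose $0\le\alpha<1$ and $A(s)^2-\alpha B(s)^2\ge\beta$ for all $s\ge0$. Let $\ell>0$ and $\tau\ge0$, and let $x,w\in\R$ satisfy $w\le Lx+\tau$. Then
\[
(1-\alpha)x^2+(w-\ell)^2-\alpha\ell^2\ge\ell(\beta\ell-2\tau).
\]
\end{Lemma}
\begin{proof}
Let $Ls$ be the point of $[0,\ell]$ nearest to $w$. Then $(w-\ell)^2\ge(Ls-\ell)^2$. Also $x^2\ge s^2-2\tau s$. This is trivial if $s\le\tau$; otherwise $Ls\le w$, so $x\ge s-\tau>0$. Since $s\le\ell$, the left side is at least $\ell^2\big(A(s/\ell)^2-\alpha B(s/\ell)^2\big)-2\tau\ell$.
\end{proof}

The next lemma is the reduction to eigenvalues.

\begin{Lemma}\label{lm:match}
Let $X,W,G$ be symmetric $n\times n$ matrices, and let $0\le\alpha<1$. Suppose that in some orthonormal basis
\[
X=\diag(x_1,\dots,x_k,0,\dots,0),\qquad W=\diag(0,\dots,0,w_{k+1},\dots,w_n).
\]
Give an index $i\le k$ the score $(1-\alpha)x_i$, and an index $j>k$ the score $w_j$. Rank the indices by decreasing score, breaking ties arbitrarily, and put $g_i=\lambda_l(G)$ if $i$ is in place $l$. Then
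\begin{equation}\label{eq:match}
\|X+W-G\|_\F^2-\alpha\|X-G\|_\F^2\ge\sum_{i\le k}(1-\alpha)(x_i-g_i)^2+\sum_{j>k}\big((w_j-g_j)^2-\alpha g_j^2\big).
\end{equation}
\end{Lemma}
\begin{proof}
The left side equals $(1-\alpha)(\|X\|_\F^2+\|G\|_\F^2)+\|W\|_\F^2-2\ip{(1-\alpha)X+W}{G}$. By the trace inequality, it does not increase when $G$ is replaced by $\diag(g_1,\dots,g_n)$.
\end{proof}

When $k=r$, the indices $i\le r$ outside the first $r$ places are as numerous as the indices $j>r$ inside them. Pair them arbitrarily, and call each pair $(i,j)$ a \emph{swap}. We use two observations.
\begin{itemize}
\item If there is no swap, then $w_j\le(1-\alpha)x_i$ for all $i\le r<j$.
\item If $G=X^*$, then every swap has $g_i=0$ and $g_j\ge1$. All terms of \eqref{eq:match} outside the swaps are then nonnegative, since the remaining $j>r$ have $g_j=0$.
\end{itemize}

\subsection{Approximate Second-order Points}

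\begin{Proposition}\label{prop:key}
Assume (H1) or (H2). Let $Y\in\R^{p\times r}$, of any rank, satisfy
\begin{equation}\label{eq:sosp}
\|\grad h([Y])\|_\F\le\frac\gamma{16},\qquad
\Hess h([Y])[\theta,\theta]\ge-\frac\gamma4\|\theta\|_\F^2\quad\text{for all horizontal $\theta$ of rank one}.
\end{equation}
Then $X=YY^\top$ has rank $r$. Let $Q$ be the projector onto $\ker X$, and put $W=-Q\nabla f(X)Q$, $x=\lambda_r(X)$ and $w=\lambda_1(W)\ge0$. Then
\[
(1-\delta)x-w\ge\omega/16\qquad\text{and}\qquad\|X+W-X^*\|\le1 .
\]
\end{Proposition}

\begin{proof}
For now, let $P$ be the spectral projector of $X$ for the eigenvalues that are at least $1/25$. Put $Q=I-P$, $S=\nabla f(X)$ and $W=-QSQ$. Step 2 shows that these $Q$ and $W$ are the ones in the statement.

\medskip\noindent{\bf Step 1: Basic inequalities.}
Put $E=X-X^*$, $e=\|E\|_\F$ and $M=E+W$. We have
\[
\|S+W\|_\F\le\sqrt2\|SP\|_\F\le5\sqrt2\|SY\|_\F\le\gamma/4 .
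\]
So $N'=N-(S+W)$ satisfies $\|N'_{\max(2r)}\|_\F\le\eps':=\eps+\gamma/4$ and $\|N'\|\le\eta+\gamma/4$. Moreover $M+N'=-(S-N-E)$, to which Lemma \ref{lm:rip} applies.

Let $V=\ran X+\ran X^*$. This subspace has dimension at most $2r$ and is invariant under $P$ and $Q$. A subscript $V$ denotes compression to $V$, and we always apply Lemma \ref{lm:match} on $V$. With $D=\|M_V\|_\F$, Lemma \ref{lm:rip}(i) gives
\begin{equation}\label{eq:basic}
\|M_V+N'_V\|_\F\le\delta e,\qquad\text{and hence}\qquad D\le\eps'+\delta e .
\end{equation}
Under (H1) it also gives, for every vector $v$ and every symmetric $T$ with $\rank T\le2$ and $\ran T\subseteq V+\R v$,
\begin{equation}\label{eq:test}
|\ip MT|\le(\eps'+\delta e)\|T\|_\F .
\end{equation}
We claim that
\begin{equation}\label{eq:small}
D\ge\tfrac35e\quad\Longrightarrow\quad
\begin{cases}\max\{D,\|M\|\}<1/\sqrt2&\text{under (H1)},\\ \|M\|\le1/4&\text{under (H2)}.\end{cases}
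\end{equation}
Indeed, $D\ge\frac35e$ and \eqref{eq:basic} give $e\le\eps'/(\frac35-\delta)$. Under (H1) we have $\eps'<\nu\le(1-2\delta)/\sqrt2$. Thus $\eps'+\delta e\le\eps'/(1-\frac53\delta)<1/\sqrt2$, and we apply \eqref{eq:basic} and \eqref{eq:test}. Under (H2) we have $\gamma\le1/200$, so
\begin{equation}\label{eq:H2}
\|N'\|\le\tfrac54\gamma,\qquad\delta\eps'\le\sqrt\gamma+\gamma/8\le1.01\sqrt\gamma .
\end{equation}
Since $\frac35-\delta=\frac1{10}+100\gamma\ge2\sqrt{10\gamma}$, we get $\delta e\le0.16$. Lemma \ref{lm:rip}(ii) then gives $\|M\|\le\frac54\gamma+0.16\sqrt2<\frac14$.

\medskip\noindent{\bf Step 2: $P$ has rank $r$.}
Suppose that $\rank P=r-l$ with $l\ge1$. Let $v\in\ran Q$ be a unit vector. If $Y^\top v\ne0$, put $q=Y^\top v/|Y^\top v|$, so that $|Yq|^2=v^\top X^2v/v^\top Xv$. Otherwise let $q$ be a unit vector with $|Yq|=\sigma_r(Y)$. In both cases $|Yq|^2\le1/25$ and $\theta=vq^\top$ is horizontal. By \eqref{eq:gradhess} and \eqref{eq:sosp},
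\[
-\gamma/4\le4L/25-2v^\top Wv .
\]
Since $\gamma\le1/\sqrt2$, it follows that $\widetilde W:=W+QX\preceq(\frac4{25}+\frac\gamma8)Q\preceq\frac14Q$.

Now $M=PX+\widetilde W-X^*$. Apply Lemma \ref{lm:match} to $PX,\widetilde W_V,X^*$ with $k=r-l$ and $\alpha=9/16$. Every term is nonnegative, because $w_j\le1/4$ and either $g_j=0$ or $g_j\ge1$. So $D\ge\frac34e_1$, where $e_1=\|PX-X^*\|_\F$. The Eckart--Young theorem gives $e_1\ge\sqrt l$, and therefore $e\le e_1+\sqrt l/25\le\frac{26}{25}e_1$. Hence $D\ge\frac35e$, and $\|M\|<1/\sqrt2$ by \eqref{eq:small}.

On the other hand, $\ran X^*\cap\ran Q$ contains a unit vector $z$, and $z^\top Mz\le\frac14-1$. This is a contradiction.

Thus $X$ has rank $r$ and $P$ projects onto $\ran X$. If $w>0$, take $\theta=vq^\top$ in \eqref{eq:sosp}, with $v$ a top unit eigenvector of $W$ and $q$ a unit vector such that $|Yq|^2=x$. This gives
\begin{equation}\label{eq:wx}
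w\le Lx+\gamma/8,
\end{equation}
which also holds if $w=0$.

\medskip\noindent{\bf Step 3: $W_V\preceq xI$.}
It suffices to find $G$ and $\alpha$ for which Lemma \ref{lm:match}, applied to $X,W_V,G$ with $k=r$, has no swap.

\smallskip\emph{Under (H1)}, take $G=X^*$ and $\alpha=\alpha_0$. By \eqref{eq:dual}, \eqref{eq:wx} and Lemma \ref{lm:pair}, each swap contributes at least
\[
g_j(A_0\nu g_j-\gamma/4)\ge A_0\nu-\gamma/4>0 .
\]
Suppose that there is a swap. Using \eqref{eq:basic}, the Cauchy--Schwarz inequality and $\delta B_0+\eps'\le\delta B_0+\nu=A_0$, we obtain
\[
\alpha_0e^2+A_0\nu-\frac\gamma4\le D^2\le(\delta e+\eps')^2\le(\delta B_0+\eps')\Big(\frac{\delta e^2}{B_0}+\eps'\Big)\le\alpha_0e^2+A_0\eps' .
\]
This is impossible, because $A_0(\nu-\eps')\ge\frac12\cdot\frac34\gamma>\gamma/4$.

\smallskip\emph{Under (H2)}, put $m=1-\delta^2\ge3/4$ and $K=N'_V/m$. Take $G=X^*-K$ and $\alpha=\delta^2$. By \eqref{eq:H2}, $\|K\|\le2\gamma$ and $\delta^2\|K\|_\F^2\le2\gamma$. The first inequality in \eqref{eq:basic} says that
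\[
\|(X+W_V-G)-\delta^2K\|_\F^2\le\delta^2\|(X-G)-K\|_\F^2 .
\]
Expanding both sides gives
\begin{equation}\label{eq:shift}
\|X+W_V-G\|_\F^2-\delta^2\|X-G\|_\F^2-2\delta^2\ip{W_V}K\le\delta^2m\|K\|_\F^2\le2\gamma .
\end{equation}
Let $k_j$ be the diagonal entries of $K$ in the basis of Lemma \ref{lm:match}, and put $\ell_j=g_j+k_j$ and $w_j'=w_j+mk_j$. Then
\[
(w_j-g_j)^2-\delta^2g_j^2-2\delta^2w_jk_j=(w_j'-\ell_j)^2-\delta^2\ell_j^2+\delta^2mk_j^2 .
\]
So \eqref{eq:match} and \eqref{eq:shift} yield
\begin{equation}\label{eq:shift2}
\sum_{i\le r}m(x_i-g_i)^2+\sum_{j>r}\big((w_j'-\ell_j)^2-\delta^2\ell_j^2\big)\le2\gamma .
\end{equation}
If $j>r$ is in no swap, then $g_j$ is an eigenvalue of $G$ in a place beyond the $r$-th. By the Hoffman--Wielandt inequality, these $g_j$ satisfy $\sum g_j^2\le\|K\|_\F^2$. Their terms in \eqref{eq:shift2} therefore total at least $-4\delta^2\|K\|_\F^2\ge-8\gamma$.

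For a swap $(i,j)$, Weyl's inequality gives $|g_i|\le2\gamma$ and $\ell_j\ge1-4\gamma\ge0.98$. With \eqref{eq:wx} we get $w_j'\le L(x_i-g_i)+6\gamma$. By \eqref{eq:AB}, Lemma \ref{lm:pair} applies with $\beta=\frac12-\delta=100\gamma$. So each swap contributes at least $0.98(98\gamma-12\gamma)>80\gamma$, and \eqref{eq:shift2} leaves room for none.

\medskip\noindent{\bf Step 4: Bounds on $e$.}
Apply Lemma \ref{lm:match} to $X,W_V,X^*$ with $\alpha=9/25$. A swap now has $0<w_j\le x_i$, by the order of the scores and Step 3. It contributes at least
\[
\tfrac{16}{25}w_j^2+(w_j-g_j)^2-\tfrac9{25}g_j^2\ge\big(\tfrac{16}{41}-\tfrac9{25}\big)g_j^2\ge0 .
\]
Hence $D\ge\frac35e$, and the conclusions of \eqref{eq:small} hold. In particular $\|M\|\le1$.

Under (H1) we need a better ratio. Let $\phi$ be the largest principal angle between $\ran X$ and $\ran X^*$, and suppose that $\phi\ge\pi/4$. The corresponding principal vectors give unit vectors $u\in\ran X$ and $u'\in V\cap\ker X$ such that
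\[
a=\cos\phi\,u+\sin\phi\,u'\in\ran X^*,\qquad b=-\sin\phi\,u+\cos\phi\,u'\in\ker X^* .
\]
By Step 3,
\[
\sqrt2D\ge\ip M{bb^\top-aa^\top}=-\cos(2\phi)\,(u^\top Xu-u'^\top Wu')+a^\top X^*a\ge1,
\]
contrary to $D<1/\sqrt2$. So $|Qz|\le|Pz|$ for all $z\in\ran X^*$. Applying this to the columns of $X^*Q$ gives $\|QEQ\|_\F\le\|PEQ\|_\F$. The matrices $E$ and $M_V$ differ only in their $QQ$ blocks, so
\[
e^2\le\|PEP\|_\F^2+3\|PEQ\|_\F^2\le\tfrac32D^2 .
\]
Since $\sqrt{3/2}<1.225$, \eqref{eq:basic} now implies
\begin{equation}\label{eq:better}
\eps'+\delta e\le\frac{\eps'}{1-1.225\,\delta}.
\end{equation}

\medskip\noindent{\bf Step 5: The margin.}
Choose a unit vector $z\in\ran X^*$ orthogonal to $r-1$ leading eigenvectors of $X$. If $w>0$, let $v$ be a top eigenvector of $W$, and choose a unit vector $y\in\ran X+\R v$ orthogonal to $\ran X^*$. If $w=0$, put $y=0$. Then $y\perp z$ and, using Step 3 for the first inequality,
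\[
z^\top Mz\le x-1,\qquad y^\top My\ge\min\{x,w\}.
\]
Under (H2), $\|M\|\le1/4$ forces $x\ge3/4$ and $w\le1/4$. So $(1-\delta)x-w\ge1/8$.

Under (H1), put $\zeta=\sqrt2\eps'\le1-2\delta$ and $T=yy^\top-(1-\delta)zz^\top$. For $\delta\le1/2$ we have $\|T\|_\F\le\sqrt{1+(1-\delta)^2}\le\sqrt2(1-0.4\delta)$. By \eqref{eq:test} and \eqref{eq:better},
\[
\min\{x,w\}+(1-\delta)(1-x)\le\ip MT\le\zeta\,\frac{1-0.4\delta}{1-1.225\delta}\le\zeta+0.825\,\delta .
\]
Now $\delta\le(1-\zeta)/2$ and $1-\zeta=\omega-\sqrt2\gamma/4\ge\frac34\omega$. Therefore
\[
(1-\delta)x-\min\{x,w\}\ge1-\zeta-1.825\,\delta\ge0.0875(1-\zeta)\ge\omega/16 .
\]
This is positive, so $\min\{x,w\}=w$, and the proof is complete.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}\label{sec:finish}
{\bf The minimizer.} For PSD $X$ of rank at most $r$, restricted strong convexity gives
\[
f(X)\ge f(X^*)-\eps\|X-X^*\|_\F+\tfrac14\|X-X^*\|_\F^2 .
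\]
So a minimizer $\widehat X=\widehat Y\widehat Y^\top$ exists, and $\|\widehat X-X^*\|_\F\le4\eps$. The matrix $\widehat Y$ minimizes $f(YY^\top)$ over $\R^{p\times r}$, so it satisfies \eqref{eq:sosp}. By Proposition \ref{prop:key}, $\widehat X$ has rank $r$.

\medskip\noindent{\bf Uniqueness and part (ii).} Let $Y$ satisfy \eqref{eq:sosp}, with the notation of Proposition \ref{prop:key} and its proof. Evaluating $M$ at a unit vector of $\ran X$ orthogonal to $r-1$ leading eigenvectors of $X^*$ shows that $x\le2$. For any PSD $X'$ of rank at most $r$, the trace inequality gives
\[
\ip{X+xQ}{X'}\le\sum_{i\le r}\lambda_i(X)\lambda_i(X')\le\tfrac12\big(\|X\|_\F^2+\|X'\|_\F^2\big).
\]
Equivalently, $2x\tr(QX')\le\|X'-X\|_\F^2$. Hence $\ip W{X'-X}\le\frac w{2x}\|X'-X\|_\F^2$. Also $\|S+W\|_\F\le\sqrt2\|SP\|_\F\le\|\grad h([Y])\|_\F/\sqrt{2x}$. Restricted strong convexity now yields
\[
f(X')-f(X)\ge-\frac{\|\grad h([Y])\|_\F}{\sqrt{2x}}\|X'-X\|_\F+\frac{(1-\delta)x-w}{2x}\|X'-X\|_\F^2 .
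\]
By Proposition \ref{prop:key}, every minimizer $X'$ therefore satisfies
\begin{equation}\label{eq:eb}
\|X'-X\|_\F\le\frac{32}\omega\|\grad h([Y])\|_\F .
\end{equation}
Taking $Y=\widehat Y$ proves uniqueness. If $[Y]\notin\cR_3$ admits no direction as in (ii), then \eqref{eq:sosp} holds. In that case \eqref{eq:eb} gives $\|\widehat X-X\|_\F\le\omega/80$, so $[Y]\in\cR_1$. This proves (ii).

\medskip\noindent{\bf Part (i).} Let hats denote the quantities of Proposition \ref{prop:key} at $\widehat Y$, and put $\rho=\omega/80$. Since $\hat x\ge\omega/16$, we have $\rho\le\hat x/5$. So $\cR_1$ is geodesically convex by Theorem \ref{th:H}, applied with $\widehat X$ in place of $X^*$.

Stationarity gives $\nabla f(\widehat X)=-\widehat W$. The matrices $\widehat X$ and $\widehat W$ are the two diagonal blocks of $X^*+\widehat M$, and $\|\widehat M\|\le1$. Thus $\|\widehat X\|\le\|X^*\|+1$ and $-\hat wI\preceq\nabla f(\widehat X)\preceq I$.

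Let $[Y]\in\cR_1$. By Lemma \ref{lm:rip}(ii), $\|\nabla f(YY^\top)-\nabla f(\widehat X)\|\le(1+\sqrt2\delta)\rho$. For a horizontal $\theta$ of unit norm, \eqref{eq:gradhess} and \eqref{eq:hor} give
\begin{align*}
\Hess h([Y])[\theta,\theta]&\ge2(1-\delta)(\hat x-\rho)-2\hat w-2(1+\sqrt2\delta)\rho\ge\omega/8-5\rho=\omega/16,\\
\Hess h([Y])[\theta,\theta]&\le6(\|X^*\|+1+\rho)+2(1+2\rho)\le15\|X^*\| .
\end{align*}
This proves (i). \qed

\subsection{Proof of Theorem \ref{th:sharp}}
Choose coordinates in which $X^*=\diag(\lambda_1,\dots,\lambda_{r-1},1,0,\dots,0)$. Let $\Pi_i=e_ie_i^\top$ and $J=\Pi_1+\dots+\Pi_{r-1}$. For parameters $s\in(0,1]$ and $b\ge0$, put
\[
E=bJ-\Pi_r+s\Pi_{r+1},\qquad M_0=(Ls-1)\Pi_r+s\Pi_{r+1},\qquad F=-\frac{\|E\|_\F}{A(s)}M_0 .
\]
Then $\|M_0\|_\F=A(s)$ and $\|F\|_\F=\|E\|_\F$. Also
\begin{equation}\label{eq:normal}
\ip{F-E}{\Pi_r-\Pi_{r+1}}=\frac{\|E\|_\F}{A(s)}(1-\delta s)+1+s>0 .
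\end{equation}
Let $U=(F-E)/\|F-E\|_\F$. The reflection $G\mapsto G-2\ip UGU$ sends $E$ to $F$. Define
\[
N=-bJ-M_0-\delta F,\qquad f(Z)=\ip N{Z-X^*}+\tfrac L2\|Z-X^*\|_\F^2-\delta\ip U{Z-X^*}^2 .
\]
The Hessian of $f$ is the identity plus $\delta$ times the reflection, so $f$ is a $\delta$-quadratic.

The matrix $X=X^*+E=YY^\top$ is PSD of rank $r$, with $\lambda_r(X)=s$ and $Xe_r=0$. We have $\nabla f(X)=N+E+\delta F=-Ls\Pi_r$, so $\grad h([Y])=0$. Let $P$ project onto $\ran X$, and let $Q=I-P$. If $\theta$ is horizontal, then so is $P\theta$. The $PQ$ and $QP$ blocks of $Y\theta^\top+\theta Y^\top$ are orthogonal to the diagonal matrix $U$. So \eqref{eq:gradhess} and \eqref{eq:hor} give
\begin{equation}\label{eq:exhess}
\Hess h([Y])[\theta,\theta]\ge2(1-\delta)s\|P\theta\|_\F^2+2Ls\|Q\theta\|_\F^2-2Ls\|\Pi_r\theta\|_\F^2\ge0 .
\end{equation}
The Hessian form vanishes at $\theta=e_rq^\top$, where $q$ is the unit vector with $Yq=\sqrt s\,e_{r+1}$. Thus $[Y]$ is degenerate.

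(a) Take $b=0$ and $s=s_0$. Then $\|E\|_\F=B_0$ and $N=-(\nu/A_0)M_0$, so $\eps=\nu$.

(b) Take $s=1/2$, and choose $b$ with $\delta^2(r-1)b^2=L(\frac12-\delta)$. By \eqref{eq:AB}, $\delta\|E\|_\F=A(s)$. So $N=-bJ$, which has the stated norms.

(c) The matrix $X'=X+s(\Pi_r-\Pi_{r+1})$ is PSD of rank $r$. By \eqref{eq:normal},
\[
f(X')-f(X)=-\delta s^2\ip U{\Pi_r-\Pi_{r+1}}^2<0 .
\]
Add $\zeta\ip{\Pi_r}Z$ to $f(Z)$, with $\zeta>0$ small. The strict inequality persists, and $[Y]$ remains stationary. The lower bound in \eqref{eq:exhess} gains $2\zeta\|\Pi_r\theta\|_\F^2$ and becomes positive definite.

(d) In (a), replace $N$ by $(1-\gamma/\nu)N$. This changes $\nabla f$ by a combination of $\Pi_r$ and $\Pi_{r+1}$ of Frobenius norm $\gamma$. By \eqref{eq:gradhess}, the gradient at $[Y]$ changes by at most $2\gamma\sqrt{s_0}\le2\gamma$, and the Hessian changes by at most $2\gamma$ in operator norm. \qed

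\section{Proofs of Theorems \ref{th:radius} and \ref{th:H}}\label{sec:proofgeo}

\subsection{Proof of Theorem \ref{th:radius}}
Write $\sigma_i=\sigma_i(Y)$ and $c_0=2\sqrt3-3$. Let $\rho\le\rho_Y$ and $\mathcal B=B_\rho([Y])$. Since $2c_0>1/2$, we have $\rho^2\le c_0(\sigma_{r-1}^2+\sigma_r^2)$ whenever $r\ge2$.

\medskip\noindent{\bf Step 1: Unique geodesics.}
We claim that $Y_1^\top Y_2$ is nonsingular for $[Y_1],[Y_2]\in\mathcal B$. This is clear if $r=p$. If $r<p$, each unit vector of $\ran Y$ lies within distance $d([Y],[Y_i])/\sigma_r<1/\sqrt2$ of $\ran Y_i$. So the largest principal angle between $\ran Y$ and $\ran Y_i$ is less than $\pi/4$. By the triangle inequality, the largest principal angle between $\ran Y_1$ and $\ran Y_2$ is less than $\pi/2$, which is the claim. Hence any two points of $\mathcal B$ are joined by a unique minimizing geodesic, and it depends continuously on them.

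\medskip\noindent{\bf Step 2: The squared distance to $[Y]$ is convex along geodesics in $\mathcal B$.}
Let $[Z]\in\mathcal B$, represented so that $Y^\top Z\succ0$, and let $\xi$ be horizontal at $Z$. Put
\[
\Phi(t)=d^2([Z+t\xi],[Y])=\|Z+t\xi\|_\F^2+\|Y\|_\F^2-2\ip{Z+t\xi}{YO(t)},
\]
where $O(t)$ is the orthogonal polar factor of $Y^\top(Z+t\xi)$. This factor is smooth near $t=0$, and $O(t)=I+t\Omega+t^2(\Omega^2/2+\Omega_2)+o(t^2)$ with $\Omega,\Omega_2$ skew-symmetric. Put $y=Y\Omega$ and $z=Z\Omega$. Since $\ip Z{Y\Omega_2}=0$,
\[
\tfrac12\Phi''(0)=\|\xi\|_\F^2-2\ip\xi y+\ip yz .
\]
This is nonnegative if $\Omega=0$. Otherwise $r\ge2$ and $k:=\ip yz/\|y\|_\F^2>0$. Let $\phi$ be the angle between $y$ and $z$. Horizontality gives $\xi\perp z$, so minimizing over such $\xi$ shows that
\[
\tfrac12\Phi''(0)\ge(k-\sin^2\phi)\|y\|_\F^2 .
\]
Suppose that $k<\sin^2\phi$. Then $j:=1-k>\cos^2\phi>0$, and
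\[
\frac{\|z-y\|_\F^2}{\|y\|_\F^2}=\frac{k^2}{\cos^2\phi}-2k+1>\frac1j+3j-3\ge c_0 .
\]
However, $\|z-y\|_\F\le\rho\|\Omega\|$. The top singular value of a skew-symmetric matrix has multiplicity at least two, so $\|y\|_\F^2\ge(\sigma_{r-1}^2+\sigma_r^2)\|\Omega\|^2$. The ratio is thus at most $c_0$, a contradiction. Hence $\Phi''(0)\ge0$.

\medskip\noindent{\bf Step 3: $\mathcal B$ is geodesically convex.}
Radial geodesics show that $\mathcal B$ is connected. Consider the set of pairs in $\mathcal B\times\mathcal B$ whose minimizing geodesic lies in $\mathcal B$. It is nonempty, and it is open by Step 1. By Step 2, the distance to $[Y]$ along such a geodesic is at most its larger value at the endpoints. This bound passes to limits, so the set is also closed. It is therefore all of $\mathcal B\times\mathcal B$.

\medskip\noindent{\bf Step 4: Sharpness for $r<p$.}
Write $Y=[\sigma_1u_1,\dots,\sigma_ru_r]$ with orthonormal $u_i$, and take a unit vector $v\perp\ran Y$. For $c>1$, form $Y_\pm$ by replacing the last column with $\sigma_r(u_r\pm cv)/2$. Then
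\[
d([Y_\pm],[Y])\le\tfrac12\sigma_r\sqrt{1+c^2}\longrightarrow\sigma_r/\sqrt2\qquad(c\downarrow1).
\]
The matrix $Y_+^\top Y_-$ is diagonal, and only its last entry is negative. The optimal alignment therefore flips the last column of $Y_-$, and the midpoint of the minimizing geodesic has last column $c\sigma_rv/2$. Its distance to $[Y]$ is $\sigma_r\sqrt{1+c^2/4}>\sigma_r$. So no ball with radius in $(\sigma_r/\sqrt2,\sigma_r]$ is geodesically convex.

\medskip\noindent{\bf Step 5: Sharpness for $r=p$.}
By orthogonal invariance, assume $Y=\diag(\sigma_1,\dots,\sigma_p)$. Put $y=(\sigma_{p-1},\sigma_p)$, and define $\phi\in(0,\pi/4)$ by $\cos^2\phi=1/\sqrt3$. Choose $z\in(0,\infty)^2$ at angle $\phi$ from $y$, with length to be specified. Let $Z$ be $Y$ with its last two diagonal entries replaced by $z_1,z_2$. Let $\xi$ vanish except for its last $2\times2$ block, which is $\left(\begin{smallmatrix}0&z_2\\z_1&0\end{smallmatrix}\right)$.

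For $|t|<1$ we have $(Z-t\xi)^\top(Z+t\xi)\succ0$. So $[Z]$ is the midpoint of the minimizing geodesic between $[Z-t\xi]$ and $[Z+t\xi]$. A matrix $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of positive determinant has nuclear norm $\sqrt{(a+d)^2+(b-c)^2}$. Therefore
\[
\Phi(t)=|y|^2+(1+t^2)|z|^2-2|y||z|\sqrt{\cos^2\phi+t^2\sin^2\phi}.
\]
If $|z|<|y|\sin^2\phi/\cos\phi$, this has a strict local maximum at $t=0$. The open ball of radius $\sqrt{\Phi(0)}$ is then not geodesically convex. As $|z|$ increases to this bound, $\Phi(0)$ tends to
\[
(\cos^{-2}\phi+3\cos^2\phi-3)|y|^2=c_0|y|^2=\rho_Y^2 .
\]
Hence the convexity radius is at most $\rho_Y$. \qed

\subsection{Proof of Theorem \ref{th:H}}
Scale so that $\sigma_r(Y^*)=1$, and put $\rho_0=1-1/\sqrt3$ and $\sigma=\sigma_r(Y)$. By \eqref{eq:gradhess} and \eqref{eq:hor},
\begin{equation}\label{eq:HessH}
\tfrac12\Hess H([Y])[\theta,\theta]=\|Y\theta^\top\|_\F^2+2\|Y^\top\theta\|_\F^2-\|Y^{*\top}\theta\|_\F^2 .
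\end{equation}
Since $\|Y\theta^\top\|_\F\ge\sigma\|\theta\|_\F$, it suffices to prove that
\begin{equation}\label{eq:goal}
|Y^{*\top}u|^2\le\sigma^2|u|^2+2|Y^\top u|^2\qquad\text{for all }u\in\R^p .
\end{equation}
Choose representatives for which $\Delta=Y-Y^*$ has $\|\Delta\|_\F\le\rho_0$. Let $P$ project onto $\ran Y$, and put $Q=I-P$, $a=\|P\Delta\|_\F$ and $b=\|Q\Delta\|_\F$. Then $a^2+b^2\le\rho_0^2<1/5$. For a unit vector $q$ with $|Yq|=\sigma$,
\begin{equation}\label{eq:one}
1\le|Y^*q|^2\le(\sigma+a)^2+b^2 .
\end{equation}
Also $|Y^{*\top}u|\le|Y^\top u|+a|Pu|+b|Qu|$.

\medskip\noindent{\bf Case 1: $a\le\sigma/2$.}
By \eqref{eq:one}, $2\sigma^2\ge1-\rho_0^2\ge4\rho_0^2$. The Cauchy--Schwarz inequality gives
\[
|Y^{*\top}u|^2\le\Big(\frac12+\frac{\rho_0^2}{\sigma^2}\Big)\big(2|Y^\top u|^2+\sigma^2|u|^2\big),
\]
and \eqref{eq:goal} follows.

\medskip\noindent{\bf Case 2: $a>\sigma/2$.}
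Put $c=\sigma+a$. Since $(2a-\sigma)(|Y^\top u|-\sigma|Pu|)\ge0$,
\[
|Y^\top u|+a|Pu|\le\frac c{3\sigma}\big(2|Y^\top u|+\sigma|Pu|\big)\le\frac c{\sqrt3\sigma}\sqrt{2|Y^\top u|^2+\sigma^2|Pu|^2}.
\]
By Cauchy--Schwarz, \eqref{eq:goal} follows if $c^2/3+b^2\le\sigma^2$, that is, if $a\le c-\sqrt{c^2/3+b^2}$. The right side increases with $c$, and $c\ge\sqrt{1-b^2}$ by \eqref{eq:one}. So it is at least $\psi:=\sqrt{1-b^2}-\sqrt{(1+2b^2)/3}>0$. Finally,
\[
\psi^2=\frac{4-b^2}3-\frac2{\sqrt3}\sqrt{1+b^2-2b^4}\ge\rho_0^2-\Big(\frac13+\frac1{\sqrt3}\Big)b^2\ge\rho_0^2-b^2\ge a^2 .
\]
This proves \eqref{eq:goal}.

\medskip\noindent{\bf Sharpness.}
Write $Y^*=[\sigma_1u_1,\dots,\sigma_{r-1}u_{r-1},u_r]$ with orthonormal $u_i$. Form $Y$ by multiplying the last column by $s\in(0,1/\sqrt3)$, and let $\theta=[0,\dots,0,u_r]$. Then $d([Y],[Y^*])=1-s$, while \eqref{eq:HessH} equals $3s^2-1<0$.

\medskip\noindent{\bf Frobenius balls.}
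By \cite[Lemma 5.4]{Tu}, every $Y\in\R^{p\times r}$ satisfies
\[
2(\sqrt2-1)\,\sigma_r^2(Y^*)\,d^2([Y],[Y^*])\le\|YY^\top-X^*\|_\F^2 .
\]
So $\|YY^\top-X^*\|_\F\le1/3$ implies $d([Y],[Y^*])<0.37<\rho_0$. The set in the theorem is thus a sublevel set of $H$ inside $B_{\rho_0}([Y^*])$. That ball is geodesically convex by Theorem \ref{th:radius}, and $H$ is convex along its geodesics. Hence the sublevel set is geodesically convex. \qed

\section{Conclusion and Discussion}\label{sec:conclusion}
For $r<p$, the pairs $(\delta,\eps)$ that guarantee a benign landscape of \eqref{eq:h} are exactly those with $\delta<1/2$ and $\eps<\nu(\delta)$. Neither this region nor the strong convexity, curvature and gradient bounds depend on the rank or the condition number of $X^*$.

Some finer questions remain. The exact threshold uses RSC/RSM of order $2r+1$, and for order $2r$ we obtain it only up to an absolute constant. The threshold in the spectral norm is likewise determined only up to absolute constants. We have not optimized the numerical constants that define the three regions. Finally, it would be useful to find the analogue of $\nu(\delta)$ for asymmetric factorizations.

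\end{document}
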